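\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1}. \ }{\quad$\Box$\par\bigskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\begin{center}
{\Large\bf The Isobe--Kakinuma model in deep water:\\[0.5ex]
root-exponential convergence and its optimality}
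\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask how many unknowns a local model needs in order to reproduce fully nonlinear
water waves of depth $h$ with an error $\varepsilon$.
We show that the Isobe--Kakinuma model with suitably sparse exponents needs only
$O(\log^2(1/\varepsilon))$ unknowns, uniformly for $1\leq h\leq\infty$.
The waves need only finite Sobolev regularity, their amplitude and steepness are
arbitrary, and the approximation holds on any given time interval on which they are
regular.
Conversely, no model with a rational dispersion relation can do with a smaller order.
In infinite depth the constants in the two bounds agree in the limit of high regularity,
where the optimal error with $N$ unknowns is $\exp(-(1+o(1))\pi\sqrt{2N})$.
\end{abstract}

\section{Introduction}
The subject of this paper is the approximation of water waves, outside the shallow water
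regime, by partial differential equations in the horizontal variables.
Let $x\in\R^n$ and $z$ be the horizontal and the vertical coordinates, and let the water
occupy the region $-h<z<\eta(x,t)$.
The typical wavelength is our unit of length and $1\leq h\leq\infty$.
The velocity potential $\Phi$ is harmonic and $\partial_z\Phi=0$ on the bottom.
Denote by $\phi$ and $(\bu,w)$ the traces of $\Phi$ and of
$\nabla_X\Phi=(\nabla\Phi,\partial_z\Phi)$ on the surface, so that
$\bu=\nabla\phi-w\nabla\eta$, and let $\Lambda(\eta)\phi=w-\bu\cdot\nabla\eta$ be the
Dirichlet-to-Neumann map.
The water wave equations for $U=(\eta,\phi)$ are
\begin{equation}\label{WW}
\partial_t\eta=\Lambda(\eta)\phi,\qquad
\partial_t\phi-w\partial_t\eta+g\eta+\tfrac12(|\bu|^2+w^2)=0,
\end{equation}
where $g$ is the gravitational constant.
Their local well-posedness rests on the positivity of the Rayleigh--Taylor coefficient
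$a^{\rm WW}=g+\partial_tw+\bu\cdot\nabla w$; see S. Wu \cite{Wu} and D. Lannes
\cite{La05,La13}.

M. Isobe \cite{Is} and T. Kakinuma \cite{Ka} obtained local models by restricting the
variational principle of J. C. Luke \cite{Lu} to potentials with finitely many vertical
modes. For
\[
\Phi^{\rm app}(x,z,t)=\sum_{i=0}^N(z+h)^{p_i}\phi_i(x,t)
\]
with integers $0=p_0<p_1<\cdots<p_N$ and $h<\infty$, their model is
\begin{equation}\label{IK}
\left\{
\begin{aligned}
&H^{p_i}\partial_t\eta+\sum_{j=0}^N\Bigl\{\nabla\cdot\Bigl(
 \frac{H^{p_i+p_j+1}}{p_i+p_j+1}\nabla\phi_j\Bigr)
 -\frac{p_ip_jH^{p_i+p_j-1}}{p_i+p_j-1}\phi_j\Bigr\}=0,\\
&\sum_{j=0}^NH^{p_j}\partial_t\phi_j+g\eta
 +\frac12|\nabla_X\Phi^{\rm app}|^2\big|_{z=\eta}=0,
\end{aligned}
\right.
\end{equation}
where $i=0,\ldots,N$ and $H=h+\eta$.
Elimination of $\partial_t\eta$ gives $N$ compatibility conditions.
Under these conditions $\phi_0,\ldots,\phi_N$ are determined by $\eta$ and
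$\phi=\sum_iH^{p_i}\phi_i$, which are the canonical variables of V. Duch\^ene and
T. Iguchi \cite{DI}. We write $U^{\rm IK}$ for this pair.

Extending work of Y. Murakami and T. Iguchi \cite{MI}, R. Nemoto and T. Iguchi \cite{NI}
proved the following result, which we will use.
\begin{itemize}
\item[(E)]
{\it Fix $g$, $h$, the exponents, and an integer $m>n/2+1$.
Suppose that compatible data $(\eta,\phi_0,\ldots,\phi_N)\in H^m\times(H^{m+1})^{N+1}$
have norm at most $M$, and that $H\geq c>0$ and
\[
a:=g+(\partial_z\partial_t\Phi^{\rm app}
 +\nabla_X\partial_z\Phi^{\rm app}\cdot\nabla_X\Phi^{\rm app})|_{z=\eta}\geq c
\]
initially, the time derivative being computed from the equations.
Then \eqref{IK} has a unique solution, continuous with values in the same space, on a
time interval which depends only on $M$ and $c$.}
\end{itemize}
They also showed that the choice $p_i=2i$ produces a Pad\'e approximant of the exact
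dispersion relation.
T. Iguchi \cite{Ig1,Ig2} then proved that, for this choice and fixed $N$, the error of the
nonlinear solution is $O(\delta^{4N+2})$ as the ratio $\delta$ of depth to wavelength
tends to zero.
In deep water, on the other hand, any fixed model has the wrong phase speed for short
waves, as is pointed out in \cite{NI}.

Extending local models to deep water at a small cost in unknowns is an old aim of coastal
engineering. The usual method is to tune the vertical profiles to the linear dispersion
relation and to test the nonlinear model numerically; see P. Lynett and P. L.-F. Liu
\cite{LL} and F. Chazel, M. Benoit, A. Ern, and S. Piperno \cite{CBEP}.
We determine how many unknowns are really needed.
The answer is expressed by
\begin{equation}\label{count}
\cN_\theta(L,h,s)=\frac{1}{\pi^2}\Bigl(L\ell-\frac{\ell^2}{2}\Bigr)
 +\frac{1}{\pi(\pi-2\theta)}\frac{L^2}{2s},\qquad \ell=\min\{\log h,L\},
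\end{equation}
where $e^{-L}$ is the accuracy, $s$ the Sobolev regularity, and $\theta$ the largest
inclination of the surface. Our main result is the following.

\begin{theorem}\label{main}
Let $m\geq n+12$ and $s\geq50m$ be integers, $0<\theta<\pi/2$, and $g,c_0,M_0,T>0$.
There exist $\varepsilon_0,C>0$ such that for every $h\in[1,\infty]$ and every
$\varepsilon=e^{-L}\leq\varepsilon_0$ one can find even integers $0=p_0<\cdots<p_N$ with
\begin{equation}\label{upper}
N\leq\Bigl(1+\frac{7m}{s}\Bigr)\cN_\theta(L,h,s)
\end{equation}
and the following property.
Let $U^{\rm WW}=(\eta,\phi)\in C([0,T];H^s)$ be any solution of \eqref{WW} with depth $h$
such that
\[
\sup_{0\leq t\leq T}\|U^{\rm WW}\|_s\leq M_0,\quad |\nabla\eta|\leq\tan\theta,\quad
1+\eta/h\geq c_0,\quad a^{\rm WW}\geq c_0.
\]
Then the model \eqref{IK} with depth $\min\{h,\varepsilon^{-4}\}$ and data
$U^{\rm IK}(0)=U^{\rm WW}(0)$ has a unique solution in
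$C([0,T];H^m\times(H^{m+1})^{N+1})$, and
\begin{equation}\label{error}
\sup_{0\leq t\leq T}\|U^{\rm IK}-U^{\rm WW}\|
 \leq\varepsilon\sup_{0\leq t\leq T}\|U^{\rm WW}\|_s,\qquad
\sup_{0\leq t\leq T}\|U^{\rm IK}\|_m\leq C.
\end{equation}
\end{theorem}

For any exponents, the dispersion relation of \eqref{IK} is
$\omega^2=g\Omega(|\xi|^2)$ with a rational function $\Omega$ of degree at most $N+1$
\cite[Section 2]{NI}.
The usual Boussinesq-type, Green--Naghdi, and multilayer models also have rational
dispersion relations.
For infinitesimal waves released from rest, \eqref{error} reduces to the estimate
\eqref{linerror} below, up to a factor $1+gT$ in $\varepsilon$.
The next theorem therefore limits all these models at once.

\begin{theorem}\label{lower}
Let $s\geq1$ and $g,T>0$. There exist $\varepsilon_0,C>0$ with the following property.
Let $h\in[1,\infty]$ and $\varepsilon=e^{-L}\leq\varepsilon_0$, and let $\Omega$ be a
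rational function of degree at most $N+1$ which is finite and nonnegative on
$[0,\infty)$. If
\begin{equation}\label{linerror}
\bigl\|\cos\bigl(t\sqrt{g\Omega(|D|^2)}\bigr)\eta_0
 -\cos\bigl(t\sqrt{g|D|\tanh(h|D|)}\bigr)\eta_0\bigr\|\leq\varepsilon\|\eta_0\|_s
\end{equation}
for all $\eta_0\in H^s$ and $0\leq t\leq T$, then $N\geq\cN_0(L,h,s)-CL\log L$.
\end{theorem}

\begin{remark}
{\rm
(1) The exponents are constructed explicitly in Lemma \ref{exponents} and do not depend
on the solution. By interpolation, the error in $H^j$ is $O(\varepsilon^{1-j/m})$ for
$j\leq m$. The model has the true depth unless $h>\varepsilon^{-4}$.

(2) The number of unknowns grows only logarithmically with the depth, and stops growing
at $h=1/\varepsilon$. The classical exponents $p_i=2i$ require
$N^2\geq ch\varepsilon^{-1/s}/L$; see Remark \ref{classical}.

(3) For $h=\infty$ both bounds are $(1+O(1/s))L^2/(2\pi^2)$.
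Thus a wave of any steepness which lies in every $H^s$ is approximated with error
$e^{-c\sqrt N}$ for each $c<\pi\sqrt2$, whereas \eqref{linerror} with
$\varepsilon=e^{-\pi\sqrt{2N}}$ fails for every $s$ once $N$ is large.

(4) For a general depth the bounds differ asymptotically by at most the factor
$(1+7m/s)\pi/(\pi-2\theta)$. We do not prove that the dependence on $\theta$ is necessary.
We treat only a flat bottom, and we have not tried to lower the threshold for $s$.
}
\end{remark}

Root-exponential rates go back to the rational approximation of $|x|$ by D. J. Newman
\cite{Ne64}, whose lower bound argument we adapt for Theorem \ref{lower}.
The constant in (3) is the one found for that problem by N. S. Vyacheslavov \cite{Vy};
see also H. Stahl \cite{St}.
For linear problems on fixed cylinders, similar economies in the vertical variable are
known from the optimal grids of D. Ingerman, V. Druskin, and L. Knizhnerman \cite{IDK}
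and the $hp$ elements of L. Banjai et al.\ \cite{BM}.
The tapered distribution of our exponents is of the kind explained by L. N. Trefethen,
Y. Nakatsukasa, and J. A. C. Weideman \cite{TNW}.

A moving surface of large slope raises two new difficulties.
First, the variables no longer separate.
We continue the potential to complex depths instead, and take its Laplace transform in
the logarithm of the height above the bottom. This is how $\theta$ enters.
Secondly, the solution in (E) has to be controlled uniformly, although $p_N/h$ is
exponentially large in $\sqrt N$.
We show that every term of the energy estimate which is not uniformly bounded carries
as a factor the defect in the kinematic boundary condition, and that this defect is small
enough to absorb it.
Here we use Alinhac's good unknown as in \cite{La05,La13}, and the idea of G. Strang
\cite{Sg} that high consistency compensates for inverse inequalities.

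The paper is arranged as follows.
Section \ref{sec:disp} proves Theorem \ref{lower}.
Section \ref{sec:lin} treats the linearized model uniformly in the depth and the exponents.
In Section \ref{sec:con} we construct the solution near a water wave with a small residual.
In Section \ref{sec:exp} we choose the exponents and estimate this residual, and Section
\ref{sec:proof} completes the proof of Theorem \ref{main}.

\bigskip\noindent
{\bf Notation}. \
The norm of $H^r=H^r(\R^n)$ is $\|f\|_r=\|\langle D\rangle^rf\|$, where $\|\cdot\|$ is the
$L^2$-norm, $D=-i\nabla$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.
The $L^2$ pairing is $(\cdot,\cdot)$ and the supremum norm is $|\cdot|_\infty$.
We write $[a]$ for the integer part, $[A,B]$ for the commutator, and $\dd^j$ for Fr\'echet
derivatives, and we put $m_0=[n/2]+3$.
Unless we say otherwise, the constants $C,c>0$ do not depend on $h$, $N$, the exponents,
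or $L$.

\section{Linear dispersion relation}\label{sec:disp}
Both bounds for $N$ come from the function
\[
G_\beta(t)=\log\Bigl|\frac{e^{t+i\beta}+1}{e^{t+i\beta}-1}\Bigr|
=\operatorname{artanh}\frac{\cos\beta}{\cosh t},\qquad 0\leq\beta\leq\frac\pi2.
\]
It decreases in $|t|$ and in $\beta$, and
\begin{equation}\label{G}
G_\beta(t)\geq e^{-|t|}\cos\beta,\qquad
\int_\R G_\beta\,\dd t=\frac\pi2(\pi-2\beta).
\end{equation}
Indeed, the integral vanishes at $\beta=\pi/2$, and its derivative in $\beta$ is $-\pi$
because $\int_\R(\cosh t+\cos\beta)^{-1}\dd t=2\beta/\sin\beta$ for $0<\beta<\pi$.

\medskip
\begin{proof}[Proof of Theorem \ref{lower}]
Let $k_-=Le^{-\ell}$, $k_+=e^{L/s}/L$, and $k_-\leq k\leq k_+$.
Put $\omega^2=gk\tanh hk$, $\omega_1^2=g\Omega(k^2)$, and
$f(t)=\cos\omega_1t-\cos\omega t$.
By \eqref{linerror}, $|f|\leq\varepsilon\langle k\rangle^s\leq C/L$ on $[0,T]$.
Fix a nonnegative $\vartheta\in C_0^\infty(0,T)$, $\vartheta\not\equiv0$, and test the identity
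$f''+\omega^2f=(\omega^2-\omega_1^2)\cos\omega_1t$ with $\vartheta\cos\omega t$.
Since $\int\vartheta\cos^2\omega t\,\dd t\geq c$ for all $\omega$, we get
$|\omega^2-\omega_1^2|\leq C(1+\omega)\varepsilon\langle k\rangle^s$ for large $L$.
Moreover $1-\tanh hk\leq2e^{-2L}$, because $hk\geq L$. Hence
\begin{equation}\label{rel}
\Bigl|\frac{k-\Omega(k^2)}{k+\Omega(k^2)}\Bigr|
\leq\Bigl|1-\frac{\Omega(k^2)}{k}\Bigr|\leq C\varepsilon\max\{k^{-1},k^s\}.
\end{equation}
If $\Omega=Q_1/Q_2$, the left-hand side is $|p(k)/p(-k)|$, where
$p(k)=kQ_2(k^2)-Q_1(k^2)$ is nonzero and of degree at most $2N+3$.
For each root $z$ of $p$,
\[
\int_{k_-}^{k_+}\log\Bigl|\frac{k+z}{k-z}\Bigr|\frac{\dd k}{k}\leq\frac{\pi^2}{2}.
\]
This follows from \eqref{G} if $\re z>0$; otherwise the integrand is nonpositive.
Integrating the logarithm of \eqref{rel}, we obtain
\[
\frac{\pi^2}{2}(2N+3)\geq\int_{-\ell}^{L/s}(L-\max\{-t,st\})\,\dd t-CL\log L.
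\]
The last integral equals $\pi^2\cN_0(L,h,s)$.
\end{proof}

\begin{remark}\label{classical}
{\rm
For the model \eqref{IK}, $\Omega(k^2)$ is the minimum of $\int_{-h}^0(k^2f^2+f'^2)\dd z$
over $f\in\operatorname{span}\{(z+h)^{p_i}\}$ with $f(0)=1$.
Lemma \ref{inverse} below gives $\Omega(k^2)\geq hk^2/\sum_i(2p_i+1)$.
For $p_i=2i$, the bound \eqref{rel} at $k=k_+$ thus forces $(N+1)(2N+1)\geq hk_+/2$.
}
\end{remark}

\section{Analysis of the linearized system}\label{sec:lin}
Let $1\leq h<\infty$, $\nu=1/h$, and $k_i=\nu p_i$.
In this section and the next, our only assumption on the exponents is that one of the
$k_i$, denoted by $k_*$, lies in $[2,4]$. We put
\[
K=\sum_{i=0}^N(2k_i+\nu)\geq4.
\]
We flatten the water region to $S=\R^n\times(-h,0)$ by $z=\eta+Jy$, $J=1+\nu\eta$.
Since $z+h=H(1+\nu y)$, the approximate potentials become the elements of
\[
\cV=H^1\otimes V,\qquad V=\operatorname{span}\{e_{k_0},\ldots,e_{k_N}\},\qquad
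e_k(y)=(1+\nu y)^{k/\nu}.
\]
The operator $Z=(1+\nu y)\partial_y$ preserves $V$, as $Ze_k=ke_k$.
We need a form of the Newman inequality for M\"untz polynomials \cite{Ne76,BEZ}.

\begin{lemma}\label{inverse}
In $V\subset L^2(-h,0)$ the functional $f\mapsto f(0)$ is represented by an element
$\kappa$ of norm $K^{1/2}$, and the operator $Z$ has norm at most $2K$.
\end{lemma}

\begin{proof}
For $Z_1=Z+\nu/2$, integration by parts gives $Z_1+Z_1^*=\kappa\otimes\kappa$ on $V$.
Taking the trace proves the first claim.
In a suitable orthonormal basis $Z_1$ is triangular, so its Hilbert--Schmidt norm is at
most that of $Z_1+Z_1^*$, which is $K$.
\end{proof}

Let $\nabla_Y=(\nabla,\partial_y)$ and let $\tn{\cdot}_r$ be the norm of $L^2(-h,0;H^r)$.
For $f\in H^{r+1}\otimes V$ and $j=1,2$, the lemma gives
\begin{equation}\label{trace}
\begin{aligned}
\|(\nabla f,Zf)|_{y=0}\|_r&\leq CK^{1/2}\tn{\nabla_Yf}_r,\\
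\|Z^jf|_{y=0}\|_{r+1}&\leq CK^{j+1/2}\tn{\nabla_Yf}_r.
\end{aligned}
\end{equation}
The Dirichlet form of the water region becomes
$\mathscr D(f,f')=\int_SP\nabla_Yf\cdot\nabla_Yf'$, with
\[
P=\begin{pmatrix}J\,{\rm Id}&-(1+\nu y)\nabla\eta\\
-(1+\nu y)\nabla\eta^{\rm T}&J^{-1}(1+(1+\nu y)^2|\nabla\eta|^2)\end{pmatrix}.
\]
Let $\cV_0\subset\cV$ consist of the functions vanishing at $y=0$, let $\Pi$ be the
orthogonal projection in $L^2(S)$ onto $\nabla_Y\cV_0$, and put
$\cS_N=(\Pi P\Pi)^{-1}\Pi$.
Let $E_N\chi$ minimize $\mathscr D(f,f)$ among the $f\in\cV$ with trace $\chi$ at $y=0$.
Then
\begin{equation}\label{EN}
\cE_N\chi:=\nabla_YE_N\chi=(1-\cS_NP)\nabla_Y(\chi e_{k_*}),\qquad \cS_NP\cE_N=0.
\end{equation}
We define
\[
\Lambda_N=\cE_N^*P\cE_N,\qquad A_N=\cT\cE_N,\qquad
\cT F=J^{-1}\int_{-h}^0(1+\nu y)F_{n+1}\,\kappa\,\dd y.
\]
Thus $\cT\nabla_Yf$ is the trace of $\partial_zf$ for $f\in\cV$.
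The operators $\cS,E,\cE,\Lambda$ of the water wave problem are obtained by using $H^1(S)$
in place of $\cV$.
They also make sense for $h=\infty$, with $\nu=0$, $e_k=e^{ky}$, and the closure of the
space of gradients.

The first $N+1$ equations of \eqref{IK} state that
$\mathscr D(\Phi^{\rm app},f)=(\partial_t\eta,f|_{y=0})$ for all $f\in\cV$, that is,
$\Phi^{\rm app}=E_N\phi$ and $\partial_t\eta=\Lambda_N\phi$.
Until the end of Section \ref{sec:con} we write
\[
\cG(U)=\Lambda_N\phi,\quad w=\cW(U)=A_N\phi,\quad \bu=\nabla\phi-w\nabla\eta,\quad
w'=\partial_z^2\Phi^{\rm app}|_{z=\eta}.
\]
The model is then equivalent to
\begin{equation}\label{can}
\partial_tU=\cF(U):=\bigl(\cG,\ w\cG-g\eta-\tfrac12(|\bu|^2+w^2)\bigr).
\end{equation}
It does not satisfy the kinematic boundary condition exactly. We denote the defect by
$\varrho$. With $D_t=\partial_t+\bu\cdot\nabla$, the chain rule gives the following
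expression for the coefficient $a$ in (E):
\begin{equation}\label{rho}
\varrho=\cG+\bu\cdot\nabla\eta-w,\qquad a=g+D_tw-\varrho w'.
\end{equation}

\begin{lemma}\label{elliptic}
Let $l\geq m_0$ and $r$ be integers, $\|U\|_l\leq M$, and $J\geq c>0$.

{\rm (i)} For $|r|\leq l-1$,
\begin{gather*}
\tn{\cS_NF}_r+\|\cE_N^*F\|_{r-1}\leq C\tn{F}_r,\\
\tn{\cE_N\chi}_r+\|\Lambda_N\chi\|_{r-1}+K^{-3/2}\|A_N\chi\|_{r+1}\leq C\|\chi\|_{r+1}.
\end{gather*}

{\rm (ii)} The maps $\cG$ and $\cW$ are smooth, and for $j\geq1$ and $0\leq r\leq l$,
\begin{multline}\label{multi}
\|\dd^j\cG(U_1,\ldots,U_j)\|_{r-2}+K^{-3/2}\|\dd^j\cW(U_1,\ldots,U_j)\|_r\\
\leq C_j\|U_1\|_r\|U_2\|_l\cdots\|U_j\|_l.
\end{multline}
The maps $w':H^l\to H^l$ and $\cF:H^l\to H^{l-2}$, and each of their derivatives, are
bounded by $CK^3$.

The bounds without $K$ also hold for the water wave operators, $1\leq h\leq\infty$.
\end{lemma}

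\begin{proof}
The matrix $P$ is uniformly positive, so $\cS_N$ is uniformly bounded for $r=0$.
Since $\Pi$ commutes with horizontal translations,
\[
\partial^\alpha\cS_NF=\cS_N(\partial^\alpha F-[\partial^\alpha,P]\cS_NF),
\]
as one justifies by difference quotients.
For $1\leq|\alpha|\leq l-1$ we have
$\tn{[\partial^\alpha,P]F}_0\leq C\tn{F}_{|\alpha|-1}$, since $l-2>n/2$.
Induction gives the bound for $\cS_N$ when $r>0$, and self-adjointness gives it when $r<0$.
The rest of (i) follows from \eqref{EN}, \eqref{trace}, and
$\|e_{k_*}\|_{H^1(-h,0)}\leq C$.

If $\partial$ denotes a variation of $\eta$, or the commutator with a horizontal Fourier
multiplier, then
\begin{equation}\label{rules}
\partial\cS_N=-\cS_N(\partial P)\cS_N,\quad
\partial\cE_N=-\cS_N(\partial P)\cE_N,\quad
\partial\Lambda_N=\cE_N^*(\partial P)\cE_N.
\end{equation}
So every derivative of $\cE_N\phi$ is a sum of products of $\cS_N$, $\cE_N$, and
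derivatives of $P$, in which $U_1$ occurs once.
Now (ii) follows from (i), \eqref{trace}, and the product law
$H^{r-1}\cdot H^{l-1}\subset H^{r-1}$.
For $w'$ we use $w'=J^{-2}(Z^2-\nu Z)E_N\phi|_{y=0}$.
\end{proof}

The energy norm for the potential is $\|\psi\|_*^2=\|\psi\|^2+(\Lambda_N\psi,\psi)$.
Under the hypotheses of the lemma it satisfies
\begin{gather}
\|\psi\|_*\leq C\|\psi\|_1\leq CK^{1/2}\|\psi\|_*,\qquad
\|b\psi\|_*\leq C\|b\|_{W^{1,\infty}}\|\psi\|_*,\label{star1}\\
\|\Lambda_N\psi\|+\|[\partial_j,\Lambda_N]\psi\|\leq C\tn{\cE_N\psi}_1
\leq C(\|\psi\|_*+\|\nabla\psi\|_*).\label{star2}
\end{gather}
Only the product estimate is not immediate from \eqref{trace} and \eqref{rules}.
To prove it, note that
$f=({\bf1}_{|D|\leq1}\psi)e_{k_*}+{\bf1}_{|D|>1}E_N\psi\in\cV$ has trace $\psi$ and that
$\|f\|_{H^1(S)}\leq C\|\psi\|_*$. Then use $bf$ as an extension of $b\psi$.

\begin{lemma}\label{shape}
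For a variation $\dot U=(\zeta,\dot\phi)$ put $\psi=\dot\phi-w\zeta$. Then
\begin{align}
\dd\cG(\dot U)&=\Lambda_N\psi-\nabla\cdot(\bu\zeta)-A_N^*(\varrho\zeta),\label{dG}\\
\dd\cW(\dot U)&=w'\zeta+A_N\psi+Q_N(\varrho\zeta),\label{dW}
\end{align}
where $Q_N=\cT\cS_N\cT^*$. Moreover,
\begin{equation}\label{AQ}
\|A_N\psi\|_1\leq CK^2\|\psi\|_*,\qquad\|Q_Nv\|_1\leq CK^2\|v\|.
\end{equation}
\end{lemma}

\begin{proof}
In the variables $(x,z)$ the space of approximate potentials does not depend on $\eta$.
For a fixed element $\Xi$ of this space, with trace $\chi$, we may therefore vary the
identity $\mathscr D(\Phi^{\rm app},\Xi)=(\cG,\chi)$.
The variation $\Psi$ of $\Phi^{\rm app}$ has trace $\psi$, and on the surface
\[
\nabla_X\Phi^{\rm app}\cdot\nabla_X\Xi
=\bu\cdot\nabla\chi+(w-\bu\cdot\nabla\eta)\partial_z\Xi.
\]
We obtain
\[
\mathscr D(\Psi,\Xi)=(\dd\cG(\dot U)+\nabla\cdot(\bu\zeta),\chi)
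+(\varrho\zeta,\cT\nabla_Y\Xi).
\]
The choice $\Xi=E_N\chi$ gives \eqref{dG}. The choice $\Xi\in\cV_0$ gives
\begin{equation}\label{Psi}
\nabla_Y\Psi=\cE_N\psi+\cS_N\cT^*(\varrho\zeta),
\end{equation}
and hence \eqref{dW}.
The bounds follow from \eqref{trace}, \eqref{star1}, and
$\tn{\cT^*v}_0\leq CK^{1/2}\|v\|$.
\end{proof}

\begin{lemma}\label{energy}
Suppose that on $[0,T]$ we have $J,a\geq c>0$ and
$\|(\eta,\partial_t\eta)\|_{m_0}+\|(\bu,a,\partial_ta)\|_{W^{2,\infty}}\leq M$.
If $(\zeta,\psi)\in C([0,T];L^2\times H^1)$ solves
\[
D_t\zeta-\Lambda_N\psi=f_1,\qquad D_t\psi+a\zeta=f_2
\]
with $(f_1,f_2)\in L^\infty(0,T;L^2\times H^1)$, then
\[
(\|\zeta\|+\|\psi\|_*)(t)\leq C(\|\zeta\|+\|\psi\|_*)(0)
+C\int_0^t(\|f_1\|+\|f_2\|_*)\,\dd t'.
\]
\end{lemma}

\begin{proof}
Suppose first that $(\zeta,\psi)$ is smooth in $x$, and differentiate
$(a\zeta,\zeta)+\|\psi\|_*^2$. The terms $(a\zeta,\Lambda_N\psi)$ cancel.
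By \eqref{rules}, $|((\partial_t\Lambda_N)\psi,\psi)|\leq C\|\psi\|_*^2$.
For $f=E_N\psi$ we have $\bu\cdot\nabla f\in\cV$, so an integration by parts in $x$ gives
\[
|(\Lambda_N\psi,\bu\cdot\nabla\psi)|=|\mathscr D(f,\bu\cdot\nabla f)|
\leq C\tn{\nabla_Yf}_0^2\leq C\|\psi\|_*^2.
\]
The remaining terms are standard, and Gronwall's inequality applies.

In general we apply a mollifier $\mathcal J$ in $x$.
By Friedrichs' lemma $[\mathcal J,\bu\cdot\nabla]$ tends strongly to zero on $L^2$ and
on $H^1$, and $[\mathcal J,a]$ and $[\mathcal J,P]$ do so from $L^2$ to $H^1$.
Hence $[\mathcal J,\Lambda_N]\psi=\cE_N^*[\mathcal J,P]\cE_N\psi\to0$ in $L^2$,
boundedly in time, and we can pass to the limit.
\end{proof}

\section{Construction of the solution near a water wave}\label{sec:con}
\begin{proposition}\label{stability}
Let $m\geq n+12$ and $g,c_0,M_1,T>0$. There exist $c_1,C>0$ with the following property.
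Let $U^*=(\eta^*,\phi^*)$ and $w^*$ have norms at most $M_1$ in $C^3([0,T];H^{m+1})$.
With $\bu^*=\nabla\phi^*-w^*\nabla\eta^*$, suppose that they satisfy the second equation
of \eqref{WW} and
\begin{gather*}
\partial_t\eta^*+\bu^*\cdot\nabla\eta^*=w^*,\qquad 1+\nu\eta^*\geq c_0,\\
a^*:=g+\partial_tw^*+\bu^*\cdot\nabla w^*\geq c_0.
\end{gather*}
If
\begin{equation}\label{gamma}
\gamma:=\sup_{0\leq t\leq T}\bigl(\|\partial_t\eta^*-\cG(U^*)\|_{m-1}
+\|w^*-\cW(U^*)\|_{m-1}^2\bigr)\leq c_1K^{-11m},
\end{equation}
then the solution $U$ of \eqref{can} with $U(0)=U^*(0)$ exists on $[0,T]$ in the class
of {\rm (E)}, and it satisfies $\|U\|_m\leq C$ and $\|U-U^*\|\leq C\gamma$.
\end{proposition}

\begin{proof}
Let $\mathscr B$ be the left-hand side of the second equation in \eqref{WW}, regarded as
a polynomial in $(\partial_t\phi,\eta,\partial_t\eta,\nabla\phi,\nabla\eta,w)$.
Its gradient is
\begin{equation}\label{gradB}
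\bigl(1,\ g,\ -w,\ \bu,\ -w\bu,\ -(\partial_t\eta+\bu\cdot\nabla\eta-w)\bigr).
\end{equation}
The last entry vanishes for the starred functions.
With $\tilde w=\cW(U^*)$, the residual $(R_1,R_2)=R=\partial_tU^*-\cF(U^*)$ therefore
satisfies
\[
R_2=\tilde wR_1+\tfrac12(1+|\nabla\eta^*|^2)(\tilde w-w^*)^2,\qquad
\|R\|_{m-1}\leq C\gamma.
\]
By Lemma \ref{elliptic}, $\|\partial_t^2R\|_{m-1}\leq CK^3$ and
$\|\partial_t^3(\tilde w-w^*)\|_{m-1}\leq CK^{3/2}$.
Interpolation on $[0,T]$ gives
\begin{equation}\label{time}
\|\partial_tR\|_{m-1}+\sum_{j\leq2}\|\partial_t^j(\tilde w-w^*)\|_{m-1}
\leq CK^{3/2}\gamma^{1/6}.
\end{equation}

{\it Step 1: the coefficients.}
Let $\omega=c_2K^{-11}$ with $c_2$ small. We will take $c_1$ so small that
$\gamma^{1/6}\leq\omega$. We work on an interval $[0,T_1]$ on which the solution exists and
\begin{equation}\label{boot}
\|U-U^*\|_{m-1}\leq\omega.
\end{equation}
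Compare $\partial_tU=\cF(U)$ and $\partial_t^2U=\dd\cF(\partial_tU)$ with the
corresponding identities for $U^*$. Lemma \ref{elliptic} and \eqref{time} give in turn
\begin{gather*}
\|\partial_t(U-U^*)\|_{m-3}\leq CK^3\omega,\qquad
\|\partial_t^2(U-U^*)\|_{m-5}\leq CK^6\omega,\\
\|w-w^*\|_{m-1}+\sum_{j\leq2}\|\partial_t^j(w-w^*)\|_{m-5}\leq CK^8\omega.
\end{gather*}
In \eqref{rho} we now use the kinematic condition for $U^*$ and the bound
$\|(w',\partial_tw')\|_{m-5}\leq CK^3$. For $j=0,1$ this gives
\[
\|\partial_t^j\varrho\|_{m-5}\leq CK^8\omega,\qquad
\|\partial_t^j(a-a^*)\|_{m-6}\leq CK^{11}\omega.
\]
We can therefore fix $c_2$ so that the hypotheses of Lemma \ref{energy} hold uniformly and
\begin{equation}\label{coef}
\|\varrho\|_{W^{2,\infty}}\leq K^{-3},\qquad
\|(U,w)\|_{m-1}+\|\partial_t\eta\|_{m-3}+\|\partial_tw\|_{m-5}\leq C.
\end{equation}
This argument involves only the value of $U$ at the time in question, if time derivatives
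are defined by \eqref{can}. In particular $a\geq c_0/2$ at $t=0$.
Also $\phi_i(0)\in H^{m+1}$ by Lemma \ref{elliptic}, so (E) provides a local solution.

{\it Step 2: the highest derivatives.}
Put $\zeta_\beta=\partial^\beta\eta$ and $\psi_\beta=\partial^\beta\phi-w\zeta_\beta$.
Let ${\bf e}_j$ be the unit multi-indices. For $|\alpha|=m$ put
$\alpha^j=\alpha-{\bf e}_j$ and
\[
\tilde\psi_\alpha=\psi_\alpha-\sum_j\alpha_j(\partial_jw)\zeta_{\alpha^j},\qquad
\mathscr E=1+\sum_{|\alpha|=m}(\|\zeta_\alpha\|+\|\tilde\psi_\alpha\|_*).
\]
For $|\beta|=m-1$ we have
\begin{equation}\label{good}
\psi_{\beta+{\bf e}_j}=\partial_j\psi_\beta+(\partial_jw)\zeta_\beta
=\partial^\beta u_j+[\partial^\beta,w]\partial_j\eta.
\end{equation}
In the class of (E) the functions $\bu$ and $w$ are continuous in $H^m$, so
$\tilde\psi_\alpha$ is continuous in $H^1$. By \eqref{coef} and \eqref{star1},
\begin{equation}\label{control}
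\|U\|_m+\|\psi_\alpha\|_*+\|\psi_\beta\|_*+\|\nabla\psi_\beta\|_*\leq C\mathscr E
\qquad(|\alpha|=m,\ |\beta|=m-1).
\end{equation}

Since $\cG$ and $\cW$ commute with translations, Fa\`a di Bruno's formula expresses their
spatial derivatives through $\dd^j\cG$ and $\dd^j\cW$.
We estimate each term by \eqref{multi} with $l=m_0$, taking for $U_1$ the factor with the
most derivatives. The other factors have at most $m/2\leq m-1-m_0$ derivatives and are
controlled by \eqref{coef}. The same bounds justify the formula for $U\in H^m$ by density.
Thus, in $L^2$,
\[
\partial_t\zeta_\alpha=\dd\cG(\partial^\alpha U)
+\sum_j\alpha_j\dd^2\cG(\partial^{\alpha^j}U,\partial_jU)+O(\mathscr E).
\]
Commuting \eqref{dG} with $\partial_j$, we find
\begin{multline*}
\dd^2\cG(\partial^\beta U,\partial_jU)=-\Lambda_N((\partial_jw)\zeta_\beta)\\
+[\partial_j,\Lambda_N]\psi_\beta-\nabla\cdot((\partial_j\bu)\zeta_\beta)
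-[\partial_j,A_N^*\varrho]\zeta_\beta.
\end{multline*}
For $|\beta|=m-1$ the second line is $O(\mathscr E)$ in $L^2$ by \eqref{star2},
\eqref{coef}, and \eqref{control}, since $A_N^*$ has norm at most $CK^{3/2}$ on $L^2$
and on $H^1$. Therefore
\begin{equation}\label{top1}
\|D_t\zeta_\alpha-\Lambda_N\tilde\psi_\alpha\|\leq C\mathscr E.
\end{equation}
In the same way $\partial_t\zeta_\beta=\dd\cG(\partial^\beta U)+O(\mathscr E)$ for
$|\beta|=m-1$. With \eqref{star2} this gives the first of the bounds
\begin{equation}\label{aux}
\|\partial_t\eta\|_{m-1}\leq C\mathscr E,\qquad
\|w\|_m+\|\partial^\alpha w-w'\zeta_\alpha\|_1\leq CK^2\mathscr E.
\end{equation}
The second follows from \eqref{multi} with $r=0,1$, \eqref{dW}, and \eqref{AQ}.

Next we apply $\partial^\alpha$ to $\mathscr B=0$. By \eqref{gradB},
\begin{multline*}
D_t\partial^\alpha\phi-wD_t\zeta_\alpha+g\zeta_\alpha-\varrho\partial^\alpha w\\
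+\sum_j\alpha_j\Bigl\{-(\partial_jw)D_t\zeta_{\alpha^j}
+\sum_i(\partial_ju_i)\psi_{\alpha^j+{\bf e}_i}
-(\partial_j\varrho)\partial^{\alpha^j}w\Bigr\}=R_\alpha.
\end{multline*}
Here $R_\alpha$ is a sum of products of derivatives of
$(\partial_t\eta,\nabla\phi,\nabla\eta,w)$, each of order at most $m-2$ and of total
order $m$.
In $R_\alpha$ and $\nabla R_\alpha$ we put the highest factor in $L^2$.
The others have order at most $(m+1)/2<m-3-n/2$ and are bounded by \eqref{coef}.
Hence $\|R_\alpha\|_1\leq C\mathscr E$. By \eqref{rho} the equation can be written as
\begin{multline*}
D_t\tilde\psi_\alpha+a\zeta_\alpha=R_\alpha+\varrho(\partial^\alpha w-w'\zeta_\alpha)\\
-\sum_j\alpha_j\Bigl\{(D_t\partial_jw)\zeta_{\alpha^j}
+\sum_i(\partial_ju_i)\psi_{\alpha^j+{\bf e}_i}
-(\partial_j\varrho)\partial^{\alpha^j}w\Bigr\}.
\end{multline*}
The right-hand side lies in $H^1$, and its norm $\|\cdot\|_*$ is at most $C\mathscr E$
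by \eqref{star1}, \eqref{coef}, \eqref{control}, and \eqref{aux}.
Since $\mathscr E(0)\leq C$, this bound and \eqref{top1}, with Lemma \ref{energy} and
Gronwall's inequality, yield $\mathscr E\leq C$. Hence $\|U\|_m\leq C$.

{\it Step 3: the difference.}
Let $\dot U=(\zeta,\dot\phi)=U^*-U$ and $\psi=\dot\phi-w\zeta$.
Taylor's formula at $U$ gives $\partial_t\dot U=\dd\cF(\dot U)+(F_1,F_2)$, where
\[
\|(F_1,F_2)\|_1\leq C\gamma+CK^3\|\dot U\|_{m_0}^2
\leq C\gamma+CK^3\|\dot U\|_{2m_0}\|\dot U\|\leq C(\gamma+\|\dot U\|).
\]
By Lemma \ref{shape} and \eqref{gradB} this system is
\begin{align*}
D_t\zeta-\Lambda_N\psi&=F_1-(\nabla\cdot\bu)\zeta-A_N^*(\varrho\zeta),\\
D_t\psi+a\zeta&=F_2-wF_1+\varrho(A_N\psi+Q_N(\varrho\zeta)).
\end{align*}
Lemma \ref{energy}, \eqref{AQ}, and \eqref{coef} give $\|\dot U\|\leq C\gamma$.
Interpolation with Step 2 gives $\|\dot U\|_{m-1}\leq C\gamma^{1/m}\leq\omega/2$ if $c_1$
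is small. So \eqref{boot} persists as long as the solution exists.

{\it Step 4: continuation.}
Here the constants may depend on $h$ and the exponents.
By Step 2, \eqref{aux}, and \eqref{good}, the functions $U,w,\bu$ are bounded in $H^m$
and $\varrho$ is bounded in $H^{m-1}$. Lemma \ref{elliptic} bounds the $\phi_i$ in $H^m$.
Formula \eqref{Psi} for $\dot U=\partial_jU$ reads
\[
\nabla_Y(\partial_j\Phi^{\rm app})=\cE_Nu_j+\cS_N\cT^*(\varrho\partial_j\eta),
\]
where $\partial_j$ is taken at fixed $z$. The right-hand side is bounded in
$\tn{\cdot}_{m-1}$, so the $\phi_i$ are bounded in $H^{m+1}$.
As $H$ and $a$ are bounded below, (E) continues the solution up to $t=T$.
\end{proof}

\section{Choice of the exponents and consistency}\label{sec:exp}
In this section there is no time variable. Let $s$ and $\theta$ be as in Theorem
\ref{main}, let $L$ be large, and let $1\leq h\leq e^{4L}$. Put
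\[
\mu=[(s-n)/2]-3,\qquad j_1=[L^{5/4}],\qquad j_2=[L^{3/2}],\qquad\lambda_*=(2j_1+1)\nu.
\]
Fix $\iota>0$ so small that $\theta+\iota<\pi/2$ and
$(1+\iota)\frac{\pi-2\theta}{\pi-2\theta-2\iota}<1+\frac1s$.
Let $\beta(t)=\iota$ for $t<0$ and $\beta(t)=\theta+\iota$ for $t\geq0$.
Let $\Gamma$ be the boundary of the region
\[
\{\lambda\in\mathbf C:\ |\lambda|>\lambda_*,\ |\arg\lambda|<\beta(\log|\lambda|)\},
\]
oriented upwards, and let $\Gamma_0$ be its part on $|\lambda|=\lambda_*$.
The error will be governed by the Blaschke product
\[
B(\lambda)=\prod_{i=1}^N\frac{\lambda-k_i}{\lambda+k_i}.
\]

\begin{lemma}\label{exponents}
There are numbers $0=k_0<\cdots<k_N$ in $2\nu\mathbf Z$ which include
\begin{itemize}
\item[{\rm (a)}] the numbers $2j\nu$ with $0\leq j\leq j_2$,
\item[{\rm (b)}] the numbers $2^j\nu\leq4$ with $j\geq1$, the largest of which we take as
$k_*$, and the multiples $2k_*,\ldots,\mu k_*$,
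\end{itemize}
and for which $N\leq(1+1/s)\cN_\theta(L,h,2\mu-4)$, $K\leq e^{L/(\mu-2)}$, and
\begin{equation}\label{B}
\begin{aligned}
|B(\lambda)|^2&\leq Ce^{-L}\max\{|\lambda|^{-1},|\lambda|^{2\mu-4}\}&&\mbox{on }\Gamma,\\
|B(\lambda)|&\leq e^{-cj_1\log L}&&\mbox{on }\Gamma_0.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $W(t)=(L-\max\{-t,(2\mu-4)t\})_+$ for $t\geq-\log h$, and $W(t)=0$ otherwise.
By \eqref{G} we can fix $R$ such that
$(1+\iota)\int_{-R}^RG_\beta\geq\frac\pi2(\pi-2\beta)$ for $\beta=\iota$ and
$\beta=\theta+\iota$. Put
\[
\rho_0(t)=\frac{W(t)}{\pi(\pi-2\beta(t))},\qquad
\rho(t)=(1+\iota)\sup_{|t'-t|\leq R}\rho_0(t').
\]
For each integer $1\leq j\leq\int\rho$ let $t_j$ be the first point with
$\int_{-\infty}^{t_j}\rho=j$.
To the numbers in (a) and (b) we add the numbers $e^{t_j}$, rounded up to
$2\nu\mathbf Z$.
As $\rho_0$ is unimodal and $O(L)$, we have $\int\rho\leq(1+\iota)\int\rho_0+CL$.
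Hence $N\leq(1+\iota)\int\rho_0+CL^{3/2}$, which gives the bound for $N$ by the choice of
$\iota$. The bound for $K$ follows from $k_N\leq Ce^{L/(2\mu-4)}$.

Rounding moves a point $t_j\geq\log\lambda_*-R$ by at most $e^R/j_1$, while distinct
$t_j$ are at least $c/L$ apart.
So every interval $I\subset[\log\lambda_*-R,\infty)$ contains at least $\int_I\rho-2$ of
the points $\log k_i$.
Let $\lambda\in\Gamma$, $t=\log|\lambda|$, and $\beta=\beta(t)$.
The superlevel sets of $G_\beta$ are intervals, and hence
\begin{align*}
-\log|B(\lambda)|&\geq\sum_{i\geq1}G_\beta(t-\log k_i)\\
&\geq\int_{-R}^RG_\beta(t')\rho(t-t')\,\dd t'-2G_\beta(0)\geq\tfrac12W(t)-C.
\end{align*}
This is the first bound in \eqref{B}.
On $\Gamma_0$ the numbers in (a) and \eqref{G} give
$-\log|B|\geq c\sum_{j_1<j\leq j_2}j_1/j\geq cj_1\log L$.
\end{proof}

For the rest of the section we use these exponents and assume that
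\begin{equation}\label{surface}
\|\eta\|_s\leq M_0,\qquad|\nabla\eta|\leq\tan\theta,\qquad J\geq c_0.
\end{equation}
In particular $\eta$ is bounded in $W^{2\mu+3,\infty}$.
We introduce $\tau\in(0,\infty)$ by
\[
\sigma=1+\nu y=e^{-\nu\tau},
\]
so that $e_k=e^{-k\tau}$ and $z=-h+H\sigma$.
With $\tau_0=1+4|\eta|_\infty/c_0$, let
\[
\Sigma=\{|\arg\tau|<\tfrac\pi2-\theta-\tfrac\iota3\}
\cup\{|\arg\tau|<\tfrac\pi2-\tfrac\iota3,\ \re\tau>\tau_0\}.
\]
The second set does not involve $\theta$. For this reason the first term of \eqref{count}
is independent of the steepness.

\begin{lemma}\label{analytic}
Let $q\in\{0,2\mu\}$ and $\|\chi\|_{q+2}\leq1$.
As a function of $\tau$, the potential $F=E\chi$ extends holomorphically to $\Sigma$, and
\begin{gather}
\|F(\tau)\|_{q+1}\leq C,\qquad
\|\nabla F(\tau)\|_q\leq C(\nu+\langle\tau\rangle^{-1}),\label{F1}\\
\|\partial_\tau^jF(\tau)\|_{q+1-j}\leq C\qquad(j\leq\mu,\ |\tau|\leq\tfrac12).\label{F2}
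\end{gather}
Moreover, $F$ is an even holomorphic function of $\sigma$ in a disc $|\sigma|\leq c$,
where it is bounded by $C$ in $H^{q+1}$.
\end{lemma}

\begin{proof}
Let $\Phi$ be this potential in the variables $(x,z)$, reflected evenly to
$O=\{|z+h|<H(x)\}$. For the layers $O_d=\{0<H-|z+h|<d\}$ we claim that
\begin{equation}\label{layer}
\int_{O_d}|\partial_X^\alpha\Phi|^2\leq Cd\qquad(d>0,\ |\alpha|\leq q+1).
\end{equation}
By Lemma \ref{elliptic} and the equation $\nabla_Y\cdot P\nabla_YF=0$, the derivatives of
$\Phi$ of orders $1,\ldots,q+2$ are bounded in $L^2(O)$.
The trace theorem on the surfaces $y={\rm const}$ gives \eqref{layer} for $\alpha\neq0$.
For $\alpha=0$ and bounded $d$ we use $\|F(\cdot,y)\|\leq1+C|y|^{1/2}$.
This suffices if $h\leq|\eta|_\infty+1$.
Otherwise it yields a level $z_0\in[-|\eta|_\infty-1,-|\eta|_\infty]$ with
$\|\Phi(\cdot,z_0)\|\leq C$. Below this level
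\begin{equation}\label{flat}
\Phi(\cdot,z)=\frac{\cosh((z+h)|D|)}{\cosh((z_0+h)|D|)}\Phi(\cdot,z_0).
\end{equation}
The multiplier is at most $1$, and \eqref{layer} follows.

We recall the classical continuation of harmonic functions. Suppose that $z$ is complex
and that the horizontal disc $\{(x',\re z):|x'-x|\leq|\im z|\}$ lies in $O$.
Take $\vartheta\in C_0^\infty(O)$ equal to $1$ near this disc, and write the fundamental
solution of the Laplacian as $\mathsf G(|X|^2)$. Then
\[
\Phi(x,z)=\int\mathsf G\bigl(|x-x'|^2+(z-z')^2\bigr)\,
\Delta_X(\vartheta\Phi)(x',z')\,\dd x'\dd z'
\]
continues $\Phi$ holomorphically along the segment from $\re z$ to $z$, because the argument
of $\mathsf G$ lies in $(-\infty,0]$ only on the disc.
If $|\im z|\leq Cd$ and the $cd$-neighborhood $O'$ of the disc lies in $O$, scaling gives
\begin{equation}\label{hull}
|\Phi(x,z)|^2+d^2|\nabla_X\Phi(x,z)|^2\leq Cd^{-n-1}\int_{O'}|\Phi|^2.
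\end{equation}
The same estimate applies to the derivatives of $\Phi$.

Now let $\tau\in\Sigma$, $z=-h+H(x)\sigma$, and $d=h(1-|\re\sigma|)$.
Then $d\geq c\min\{|\tau|,h\}$, and the vertical distance from $(x,\re z)$ to $\partial O$
is $J(x)d$. The inequality $|\sin v|/(e^u-|\cos v|)\leq|v|/u$ for $u>0$ shows that
\[
|\im z|\leq J(x)\,d\,\tan|\arg\tau|.
\]
In the first part of $\Sigma$, the slope bound therefore gives $O'\subset O$ for small $c$.
In the second part $|\sigma|^{1/2}\leq\inf H/\sup H$ by the choice of $\tau_0$, so that
\[
\inf H-|\re z+h|\geq(1-|\re\sigma|^{1/2})\inf H\geq c_0d/2,
\]
and again $O'\subset O$. In both cases $O'\subset O_{Cd}$.

A given point belongs to $O'$ only for $x$ in a ball of radius $Cd$.
We integrate \eqref{hull} in $x$ and use \eqref{layer}.
It follows that $\|(\partial_X^\alpha\Phi)(\cdot,-h+H\sigma)\|$ is at most $C$ for
$|\alpha|\leq q+1$, and at most $C/d$ if in addition $\alpha\neq0$.
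As $|\sigma|\leq1$, the chain rule gives \eqref{F1} and $\|\partial_yF\|_q\leq C$.
Every small $\sigma\neq0$ comes from some $\tau\in\Sigma$ with $|\im\tau|\leq\pi h$, and
$\Phi$ is even in $z+h$. This proves the last assertion.

Finally, the equation $\nabla_Y\cdot P\nabla_YF=0$ persists for complex $\tau$.
If $|\tau|\leq1/2$, then $\re\sigma^2\geq0$, so it can be solved for $\partial_y^2F$ with
coefficients bounded in $W^{2\mu+1,\infty}$, together with their derivatives in $y$.
Repeated differentiation gives \eqref{F2}.
\end{proof}

\begin{proposition}\label{consistency}
Assume \eqref{surface}, and let $w$ be the trace of $\partial_zE\phi$. Then
\[
\|(\Lambda_N-\Lambda)\phi\|_{-2}\leq CL^8e^{-L}\|\phi\|_s,\qquad
\|A_N\phi-w\|^2\leq CKL^8e^{-L}\|\phi\|_s^2.
\]
\end{proposition}

\begin{proof}
Let $q,\chi,F$ be as in Lemma \ref{analytic}, and put $r=q-\mu=\pm\mu$.
We will construct $v\in H^{r+1}\otimes V$ with trace $\chi$ such that
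\begin{equation}\label{approx}
\tn{\nabla_Y(F-v)}_r+\|\partial_y(F-v)|_{y=0}\|_r\leq CL^4e^{-L/2}.
\end{equation}

{\it Step 1: Laplace transform.}
By \eqref{F2} and a Vandermonde system, there is $v_0=\sum_{j=1}^\mu b_je^{-jk_*\tau}$ with
$\|b_j\|_{r+1}\leq C$ such that $F_0=F-v_0$ vanishes to order $\mu$ at $\tau=0$.
On $\Sigma$ we then have
\[
\|F_0\|_{r+1}\leq C\min\{1,|\tau|^\mu\},\qquad
\|\nabla F_0\|_r\leq C(\nu+\langle\tau\rangle^{-1}).
\]
For large $\tau$ we can expand $F_0=\sum_{j\geq0}f_je^{-2j\nu\tau}$ with
$\|f_j\|_{r+1}\leq Ce^{2jC_1}$. With $\tau_1=(C_1+1)h$, the formula
\[
\hat F(\lambda)=\int_0^\infty e^{\lambda\tau}F_0\,\dd\tau
=\int_0^{\tau_1}e^{\lambda\tau}F_0\,\dd\tau
+\sum_{j\geq0}f_j\frac{e^{(\lambda-2j\nu)\tau_1}}{2j\nu-\lambda}
\]
continues $\hat F$ from $\re\lambda<0$ to a meromorphic function.
Its poles are simple and lie at the points $2j\nu$, and
$\|\hat F\|_{r+1}\leq Che^{Cj_1}$ on $\Gamma_0$.

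If $\theta+\iota\leq\pm\arg\lambda\leq\pi$, we rotate the path of integration to
$\arg\tau=\pm(\frac\pi2-\theta-\frac\iota2)$ and find
$\|\hat F\|_{r+1}\leq C|\lambda|^{-\mu-1}$.
If $\nu\leq|\lambda|\leq1$ and $\iota\leq\pm\arg\lambda\leq\pi$, we follow $[0,2\tau_0]$ and
then the ray in the direction $\pm(\frac\pi2-\frac\iota2)$.
This gives $\|\hat F\|_r\leq C/|\lambda|$ and
$\|\nabla\hat F\|_r\leq C(1+|\log|\lambda||)\leq CL$.
For $\lambda\in\Gamma$ choose a number $k=k(\lambda)$ from (b) with
$2\leq k/\min\{|\lambda|,1\}\leq4$. We have shown that
\begin{equation}\label{hat}
\|\hat F\|_r+k^{-1}\|\nabla\hat F\|_r\leq CL|\lambda|^{-1}\langle\lambda\rangle^{-\mu}
\qquad\mbox{on }\Gamma\setminus\Gamma_0.
\end{equation}
In the inversion formula we move the line $\re\lambda=-1$ to $\Gamma$, and obtain
\begin{equation}\label{inv}
F=v_0+\sum_{j\leq j_1}f_je^{-2j\nu\tau}
+\frac1{2\pi i}\int_\Gamma e^{-\lambda\tau}\hat F(\lambda)\,\dd\lambda.
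\end{equation}
By (a) and (b), the first two terms belong to $H^{r+1}\otimes V$.

{\it Step 2: approximation of one exponential.}
Modifying a contour integral of \cite{Ne76}, we put
\[
\mathcal R(\zeta)=\frac{(\lambda+k)B(\lambda)}{(\zeta-\lambda)(\zeta+k)B(\zeta)},\qquad
\Theta_\lambda(\tau)=\sum\operatorname{Res}_\zeta\,e^{-\zeta\tau}\mathcal R(\zeta).
\]
The poles of $\mathcal R$ are $\lambda,k_1,\ldots,k_N$, since the factor $\zeta+k$ cancels.
Hence $e^{-\lambda\tau}-\Theta_\lambda$ lies in the complexification of $V$.
The behavior of $\mathcal R$ at infinity gives
\[
\Theta_\lambda(0)=0,\qquad\Theta_\lambda'(0)=-(\lambda+k)B(\lambda).
\]
On the line $\re\zeta=\nu/2$ we have
$\int_0^\infty e^{\zeta\tau}\Theta_\lambda\,\dd\tau=-\mathcal R(\zeta)$.
On the same line $|\zeta-\lambda|\geq c(|\zeta|+|\lambda|)$,
$|\zeta+k|\geq\max\{|\zeta|,k\}$, and, as $k_i\geq2i\nu$,
\[
|B(\zeta)|^{-1}\leq\prod_{i=1}^N\frac{4i+1}{4i-1}\leq N+1\leq CL^2.
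\]
Since $|\lambda+k|\leq5|\lambda|$, Plancherel's theorem yields
\begin{equation}\label{Theta}
\Bigl(\int_0^\infty(k^2|\Theta_\lambda|^2+|\Theta_\lambda'|^2)e^{\nu\tau}\dd\tau\Bigr)^{1/2}
\leq CL^2|\lambda|^{1/2}|B(\lambda)|.
\end{equation}

Define $v$ by replacing $e^{-\lambda\tau}$ in \eqref{inv} with
$e^{-\lambda\tau}-\Theta_\lambda$. It is real by symmetry.
Then $F-v=\frac1{2\pi i}\int_\Gamma\Theta_\lambda\hat F\,\dd\lambda$ vanishes at $\tau=0$.
We have $|\dd y|=e^{-\nu\tau}\dd\tau$ and $\partial_y=-e^{\nu\tau}\partial_\tau$.
By \eqref{Theta}, the left-hand side of \eqref{approx} is therefore at most
\[
CL^2\int_\Gamma|\lambda|^{1/2}\langle\lambda\rangle^{1/2}|B(\lambda)|
\bigl(\|\hat F\|_r+k^{-1}\|\nabla\hat F\|_r\bigr)|\dd\lambda|.
\]
By \eqref{B} and $h\leq e^{4L}$, the arc $\Gamma_0$ contributes at most
$e^{Cj_1-cj_1\log L}\leq e^{-L}$. By \eqref{B} and \eqref{hat}, the rest contributes at most
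\[
CL^3e^{-L/2}\int_\Gamma\frac{|\dd\lambda|}{|\lambda|\langle\lambda\rangle}
\leq CL^4e^{-L/2}.
\]
This proves \eqref{approx}.

{\it Step 3: duality.}
The identity $\cE_N\chi=(1-\cS_NP)\nabla_Yv$ holds for every $v\in\cV$ with trace $\chi$,
and by density for $v\in H^{r+1}\otimes V$. Also $\cS_NP\cE\chi=0$.
Thus $(\cE-\cE_N)\chi=(1-\cS_NP)\nabla_Y(F-v)$, and Lemma \ref{elliptic} gives
\begin{equation}\label{cea}
\tn{(\cE-\cE_N)\chi}_{q-\mu}\leq CL^4e^{-L/2}\|\chi\|_{q+2}.
\end{equation}
By orthogonality,
\[
((\Lambda_N-\Lambda)\phi,\chi)=\int_SP(\cE-\cE_N)\phi\cdot(\cE-\cE_N)\chi.
\]
We use \eqref{cea} with $q=2\mu$ for $\phi$ and with $q=0$ for $\chi$, and obtain the first
assertion. For the second, let $v$ be the approximant of $F=E\phi$ with $q=2\mu$, and write
\[
J(A_N\phi-w)=Z(E_N\phi-v)|_{y=0}+\partial_y(v-F)|_{y=0}.
\]
It remains to apply \eqref{trace}, \eqref{approx}, and \eqref{cea}.
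\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Let $U^*=U^{\rm WW}=(\eta,\phi)$, let $w^*$ be its vertical velocity on the surface, and
put
\[
M=\sup_{0\leq t\leq T}\|U^*\|_s,\qquad h'=\min\{h,e^{4L}\},\qquad
L'=\frac{L}{1-(m+15)/s}\leq2L.
\]
By \eqref{WW} and Lemma \ref{elliptic}, $(U^*,w^*)$ is bounded in $C^3([0,T];H^{m+1})$
uniformly in $h$. For large $L$ we have $1+\eta/h'\geq\min\{c_0,1/2\}$.

We take the exponents $p_i=h'k_i$ given by Lemma \ref{exponents} with $(L',h')$ in place of
$(L,h)$. Since $2\mu-4\geq s-n-11\geq s/2$, we have $K\leq e^{4L'/s}$.
The function $\cN_\theta$ is nondecreasing in $h$, and
$\cN_\theta(\lambda L,h,s)\leq\lambda^2\cN_\theta(L,h,s)$ for $\lambda\geq1$. Hence
\[
N\leq\Bigl(1+\frac1s\Bigr)\Bigl(1-\frac{m+15}{s}\Bigr)^{-2}
\Bigl(1-\frac{n+11}{s}\Bigr)^{-1}\cN_\theta(L,h,s).
\]
The prefactor is at most $(1-(3m+30)/s)^{-1}\leq1+7m/s$, which proves \eqref{upper}.

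If $h>h'$, we have to compare the Dirichlet-to-Neumann maps $\Lambda^h$ and $\Lambda^{h'}$
of the two depths. Let $\Phi$ be the potential of depth $h$ with trace $\phi$, and $\Xi$
the potential of depth $h'$ with trace $\chi$. Green's formula and \eqref{flat}, in which
the multiplier is $e^{(z-z_0)|D|}$ if $h=\infty$, give
\[
|((\Lambda^h-\Lambda^{h'})\phi,\chi)|=|(\partial_z\Phi(\cdot,-h'),\Xi(\cdot,-h'))|
\leq Ce^{-4L}\|\phi\|_2\|\chi\|_2.
\]
The two vertical velocities differ by $(\Lambda^h-\Lambda^{h'})\phi/(1+|\nabla\eta|^2)$.
Together with Proposition \ref{consistency}, this shows that for every $h\in[1,\infty]$
\begin{align*}
\|\partial_t\eta-\cG(U^*)\|_{-2}&\leq CL^8e^{-L'}M,\\
\|w^*-\cW(U^*)\|_{-2}^2&\leq CKL^8e^{-L'}M^2.
\end{align*}
By Lemma \ref{elliptic}, the same two differences are bounded in $H^{s-2}$ by $CM$ and
$CK^{3/2}M$. Interpolating, we find that the quantity $\gamma$ in \eqref{gamma} satisfies
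\[
\gamma\leq CMK^3L^8e^{-L'(1-(m+1)/s)}\leq CMe^{-L'(1-(m+14)/s)}
=CM\varepsilon e^{-L'/s}.
\]
On the other hand $K^{11m}\leq e^{44mL'/s}\leq1/\varepsilon$, because $s\geq45m+15$.
So \eqref{gamma} holds when $\varepsilon$ is small.
Proposition \ref{stability}, applied with depth $h'$, gives the solution $U^{\rm IK}$ on
$[0,T]$, with $\|U^{\rm IK}\|_m\leq C$ and
\[
\|U^{\rm IK}-U^{\rm WW}\|\leq Ce^{-L'/s}\varepsilon M\leq\varepsilon M
\]
for $\varepsilon\leq\varepsilon_0$. Uniqueness is part of (E).
This proves Theorem \ref{main}. \quad$\Box$

\end{document}
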